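\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\pf{\medskip\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\bigskip}
\def\step#1{\medskip\noindent{\it #1}}
\def\R{{\mathbb R}} \def\P{{\mathbb P}} \def\E{{\mathbb E}} \def\bH{{\mathbb H}}
\def\1{{\bf 1}} \def\eps{\varepsilon} \def\wt{\widetilde}
\def\sC{{\cal C}} \def\sF{{\cal F}} \def\sG{{\cal G}} \def\sH{{\cal H}}
\def\sK{{\cal K}} \def\sM{{\cal M}} \def\sN{{\cal N}}

\begin{document}
\title{\Large\bf Exact-Order Dirichlet Heat Kernel Estimates for\\ Damped Symmetric L\'evy Processes in Half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a multiplicative constant, the ratio of the Dirichlet heat kernel of a half-space to the free heat kernel, for symmetric L\'evy processes whose L\'evy density is comparable to $e^{-|w|^\beta}/(|w|^d\phi(|w|))$. The estimates are global and involve no dilation of time or space. The ratio is explicit, and has three different forms according as $\beta<1$, $\beta=1$ or $\beta>1$. For $\beta>1$ no further symmetry is needed. For $0<\beta\le1$ we assume invariance under reflection in the boundary, and we show that this cannot be dropped when $0<\beta<1$.
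\end{abstract}

\noindent{\bf AMS Mathematics Subject Classification}: 60J35, 60G51, 60G09, 47G20

\medskip\noindent{\bf Keywords and phrases}: Dirichlet heat kernel, L\'evy bridge, damping exponent, exchangeable increments, exponential tilting.

\section{Introduction}

The Dirichlet heat kernel $p_D(t,x,y)$ of a L\'evy process in an open set $D$ is the transition density of the process killed on leaving $D$. It can seldom be computed, and the basic problem is to compare it with the free density $p(t,y-x)$. Chen, Kim and Song \cite{CKS} did this for the fractional Laplacian in $C^{1,1}$ open sets. Bogdan, Grzywny and Ryznar \cite{BGR} treated isotropic unimodal processes under scaling conditions. For survival probabilities without scaling, see the recent preprint \cite{U}.

Let $X$ be a symmetric L\'evy process on $\R^d$ with exponent
$$\Psi(\xi)=\xi\cdot A\xi+\int_{\R^d}(1-\cos\xi\cdot w)J(w)dw,$$
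where $A=(a_{ij})$ is zero or positive definite. Let $\phi$ be increasing on $(0,\infty)$, with
\begin{equation}\label{e:phi}
c^{-1}(s/r)^{\beta_1}\le \phi(s)/\phi(r)\le c\,(s/r)^{\beta_2}\quad\hbox{for }r<s,\qquad 0<\beta_1\le\beta_2<2 .
\end{equation}
Put $\Phi(r)=1/\sup_{|\xi|\le1/r}\Psi(\xi)$ and $\bH=\{x:x_d>0\}$. For $x,y\in\bH$ write
$$z=y-x,\quad R=|z|,\quad h=|z_d|,\quad
\Pi(T)=\Big(1\wedge\frac{\Phi(x_d)}T\Big)^{1/2}\Big(1\wedge\frac{\Phi(y_d)}T\Big)^{1/2}.$$
Chen and Kim \cite[Theorem 7.1, Remark 7.2]{CK} consider densities $J$ lying between multiples of $e^{-\gamma_i|w|^\beta}/(|w|^d\phi(|w|))$, $i=1,2$, and satisfying a mild averaging condition. Addressing a conjecture from \cite{CKS4}, they prove that for all $t>0$
\begin{equation}\label{e:CK}
c_1^{-1}\Pi(t)\,p(c_2t,c_3z)\le p_\bH(t,x,y)\le c_1\Pi(t)\,p(c_4t,c_5z).
\end{equation}
When $\beta>0$, the two sides of \eqref{e:CK} can differ by the exponential of a power of $R$, so \eqref{e:CK} does not identify the order of $p_\bH$. Unmatched constants in the exponents also occur in later work such as \cite{KM,CKK}. For the Laplacian, gaps of this kind were closed in balls by Ma{\l}ecki and Serafin \cite{MS} and in a class of convex domains by Serafin \cite{Se}.

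This paper closes the gap in \eqref{e:CK} when the two damping rates agree. After a dilation, this means that for some $\beta\in[0,\infty]$
\begin{equation}\label{e:J}
J(w)\asymp j(|w|),\qquad j(r):=\frac{e^{-r^\beta}}{r^d\phi(r)},\qquad e^{-r^\infty}:=\1_{\{r\le1\}} .
\end{equation}

\begin{thm}\label{T:main}
Assume \eqref{e:phi} and \eqref{e:J}. If $0<\beta\le1$, assume also that $\Psi$ is even in $\xi_d$. Let $t>0$ and $x,y\in\bH$, with $t+R\ge1$ if $A\ne0$, and with $t\ge1$ if $\beta=\infty$. Then
$$p_\bH(t,x,y)\asymp \sK\,p(t,y-x),$$
with constants depending only on $X$, where $\sK=\sK(t,x,y)$ is as follows.
\begin{description}
\item{\rm(i)} If $0\le\beta<1$, then $\displaystyle\sK=\Pi\Big(t\wedge\frac{(t+R^{2-\beta})^2}{h^2}\Big)$.
\item{\rm(ii)} If $\beta=1$, then
$$\sK=\prod_{u=x_d,\,y_d}\Big(1\wedge\frac{1+\sN(1/\mu)}{\sN(u)}\Big)^{1/2},\qquad \mu=\frac h{1+t+R},$$
where $\sN(\infty)=0$ and
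$$\sN(u)=\frac t{\Phi(u)}+\frac1{u^2}\Big(R\wedge t\int_1^{1\vee u^2}\frac{ds}{s^{(d-1)/2}\phi(s)}\Big).$$
\item{\rm(iii)} If $1<\beta\le\infty$, then
$$\sK=\Pi(t/N)\Big(1\wedge\frac{(x_d+\sigma)(y_d+\sigma)}{N\sigma^2}\Big),$$
where $\lambda=\log(e+R/t)$, $N=1+t+R\lambda^{-1/\beta}$ and $\sigma=\lambda^{1/\beta-1/2}$.
\end{description}
\end{thm}

In (i) and (ii), the displacement $z$ imposes a vertical drift on the small jumps. The factor in (ii) is comparable to the one in (i), read with $\beta=1$, unless $d=2$ and $\int_1^\infty s^{-1/2}\phi(s)^{-1}ds=\infty$. In (iii), a path from $x$ to $y$ makes about $N$ jumps of nearly equal size, each with transversal fluctuation $\sigma$. For every $\beta>0$ the quotient $\sK/\Pi(t)$ is unbounded, so one cannot simply delete the dilations from \eqref{e:CK}.

Theorem \ref{T:main} does not cover all of \cite{CK}. It leaves out unequal damping rates, the two short-time ranges excluded in its statement, and processes with $0<\beta\le1$ that lack reflection symmetry. Remarks \ref{R:refl} and \ref{R:rates} show that the first and last restrictions are genuine. In these cases we have only the next bound, which is also a tool in the proof. Its two sides differ by a logarithm of a ratio of free kernels.

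\begin{thm}\label{T:log}
Let $X$ be any symmetric L\'evy process with $e^{-t\Psi}\in L^1(\R^d)$ for all $t>0$, and define $\Phi$ and $\Pi$ from the exponent of its last coordinate. If $p(t,z)>0$, put
$$L=1+\log^+\Big(\sup_{|w|\ge R/2}p(t/2,w)\big/p(t,z)\Big).$$
Then $cL^{-1}\Pi(t/L)\le p_\bH(t,x,y)/p(t,z)\le C\,\Pi(t/L)$, with absolute constants.
\end{thm}

The ratio $p_\bH/p$ is the probability that a L\'evy bridge stays in $\bH$, so this is a ballot problem; see \cite{AR} for random walks with finite variance. In Section 2 we use Spitzer's combinatorial lemma \cite{Sp} and Kallenberg's theory of exchangeable increments \cite{Ka} to reduce it to an integral of one-dimensional probabilities. Section 3 contains tools for evaluating that integral. Sections 4--6 describe the jumps of the bridge in the three regimes. In Section 4, the splitting into one large jump and a tilted remainder is the classical one of Nagaev \cite{N}. Section 7 completes the proof.

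We write $w=(\wt w,w_d)$, and call $\wt w$ horizontal and $w_d$ vertical. The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. For non-negative random variables, $\xi\preceq\zeta$ means that $\xi/\zeta$ is bounded in every $L^p$, $p<\infty$, uniformly in $t,x,y$. We write $\xi\simeq\zeta$ if also $\zeta\preceq\xi$. For deterministic $\zeta$ this implies $\E\xi\asymp\zeta$.

\section{Setup and preliminary estimates}

Let $Z$ be a real c\`adl\`ag process on $[0,t]$ with $Z_0=0$ and exchangeable increments. Let $\sG$ be generated by $Z_t$, the continuous part $\varsigma^2$ of its total quadratic variation, and its unordered jumps $(\Delta_i)$. By \cite[Theorem 2.1]{Ka}, conditionally on $\sG$,
\begin{equation}\label{e:Ka}
Z_{st}=sZ_t+\varsigma B^0_s+\sum_i\Delta_i(\1_{\{U_i\le s\}}-s),\qquad 0\le s\le1,
\end{equation}
where the Brownian bridge $B^0$ and the uniform variables $U_i$ are independent. Throughout, $0<a\le b$.

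\begin{prop}\label{P:ballot}
Suppose that, under a law $Q$, the process $Z$ has exchangeable increments and $Z_t=b-a$. Put
$$q(s)=Q(Z_s\notin(-a,b)\mid\sG),\qquad I=\int_0^tq(s)\frac{ds}s .$$
Then $Q(Z_s>-a\hbox{ for all }s\le t\mid\sG)\asymp e^{-I}$, with absolute constants.
\end{prop}

We use a Brascamp--Lieb inequality on the symmetric group, due to \cite{CLL} for singletons and to \cite{BCLM} in general. If $F_1,\dots,F_l\ge0$ depend on the restrictions of a uniform random permutation to disjoint sets, then
\begin{equation}\label{e:BL}
\E\prod_iF_i\le\prod_i(\E F_i^2)^{1/2}.
\end{equation}
If the $F_i$ take values in $[0,1]$, then \eqref{e:BL} and Hoeffding's lemma give
\begin{equation}\label{e:Ho}
\E\exp\Big(\frac\gamma l\sum_i(F_i-\E F_i)\Big)\le e^{\gamma^2/(4l)},\qquad\gamma\in\R .
\end{equation}
For weights depending only on cycle lengths, estimates like the next one are classical; see \cite{F}.

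\begin{lemma}\label{L:sieve}
Let $f$ map the subsets of $\{1,\dots,n\}$ to $[0,1]$, and let $\bar f_k$ be its average over $k$-subsets. Let $F_i$ be the expected product of $f$ over the cycles of a uniform permutation of a uniform $i$-subset, with $F_0=1$. If $m=\lfloor(n-1)/2\rfloor$, then
$$F_n\le\frac1{m+1}\sum_{i=0}^mF_i\asymp\exp\Big(-\sum_{k=1}^n\frac{1-\bar f_k}k\Big).$$
\end{lemma}

\pf Removing the cycle through a random point gives $F_i\le i^{-1}\sum_{l<i}F_l$. So these averages decrease in $i$, which proves the first inequality.

For the second we may assume $m\ge1$. Run a unit-rate Poisson process through consecutive intervals of lengths $1/m,1/(m-1),\dots,1$. Let $H$ be their total length, and put $k(s)=k$ on the interval of length $1/k$. Start with the pool $\{1,\dots,n\}$. At a Poisson time $s$, draw a uniform $k(s)$-subset of the pool, and remove it unless fewer than $n/2$ points would remain. Let $P_s$ be the product of $f$ over the sets drawn up to time $s$, and let $T$ be the total size of all sets drawn. Cauchy's formula for cycle types gives
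$$\E[P_H;T\le m]=e^{-H}\sum_{i\le m}F_i .$$

Let $g_s$ be the average of $f$ over the $k(s)$-subsets of the pool at time $s$. Given its size, the pool is uniform. So $g_s$ is a conditional expectation of an average of $f$ over at least $n/(4k(s))$ disjoint random sets. By \eqref{e:Ho}, $\|g_s-\bar f_{k(s)}\|_p\le C\sqrt{pk(s)/n}$.

The process $M_s=P_s\exp\int_0^s(1-g_r)dr$ is a martingale, and $M_s\le e^s\le em/k(s)$. Put $d\P^*=M_Hd\P$. For $p\ge4$ we get
$$\|g_s-\bar f_{k(s)}\|_{L^p(\P^*)}\le C\sqrt p\,(k(s)/n)^{1/4}.$$
Hence $D=\int_0^H(g_s-\bar f_{k(s)})ds$ satisfies $\|D\|_{L^p(\P^*)}\le C\sqrt p$, and so $\E^*e^{|D|}\le C$.

Under $\P^*$, each proposed set is accepted with probability $f$ and otherwise ignored. Therefore $\P^*(T\le m)\ge\P(T\le m)=(m+1)e^{-H}\ge1/e$. By the Cauchy--Schwarz inequality, $\E^*[e^D;T\le m]\asymp1$. It remains to note that
$$\E[P_H;T\le m]=\exp\Big(-\sum_{k\le m}\frac{1-\bar f_k}k\Big)\E^*[e^D;T\le m],$$
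that $e^H\asymp m+1$, and that $\sum_{m<k\le n}1/k\le C$. \qed

\begin{lemma}\label{L:disc}
Let $S_k$ be the partial sums of real numbers $\xi_1,\dots,\xi_n$ taken in uniformly random order, and let $\nu=\sum_{k=1}^nk^{-1}\P(S_k\in\cdot)$. Then $\nu([r,2r])\le2$ and $\nu([-2r,-r])\le2$ for all $r>0$. If $S_n=b-a$, then
$$\P(\min_kS_k>-a)\asymp e^{-I_n(a,b)},\qquad I_n(a,b):=\nu(\R\setminus(-a,b)).$$
\end{lemma}

\pf Put $\bar S_k=\max_{0\le i\le k}S_i$. Extend $k$ steps with positive sum periodically. Over one period, the running maximum increases by exactly that sum. Averaging over cyclic shifts gives
$$k^{-1}\E[S_k;0<S_k\le2r]=\E[\bar S_k-\bar S_{k-1};0<S_k\le2r].$$
The right-hand sides sum to at most $2r$. This proves the first assertion, after a change of sign for the negative half-line.

For a subset $\gamma$ write $\xi_\gamma=\sum_{i\in\gamma}\xi_i$. Spitzer's lemma \cite[Theorem 2.2]{Sp} says that $-\min_{0\le k\le n}S_k$ has the law of $\sum_\gamma\xi_\gamma^-$, summed over the cycles of a uniform permutation. This sum is less than $a$ exactly when $\sum_\gamma\xi_\gamma^+<b$. Then every $\xi_\gamma$ lies in $(-a,b)$, and Lemma \ref{L:sieve} gives the upper bound.

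For the lower bound, put $u(v)=v^-/a+v^+/b$. Let $U_i$ be the sum of $u(\xi_\gamma)$ over the cycles of a uniform permutation of a uniform $i$-subset. For $i\le m$, a uniform permutation of all $n$ points has a cycle of length $n-i$ with probability $1/(n-i)$, and these events are disjoint. If the other cycles satisfy $\sum u(\xi_\gamma)<1$, then $\sum_\gamma\xi_\gamma^-<a$, whatever the sign of the long cycle. So the probability in question is at least $n^{-1}\sum_{i\le m}\P(U_i<1)$.

By the first assertion, for $K\ge1$,
$$I_n(a,b)-C\le\int(1-e^{-Ku})d\nu\le I_n(a,b)+C+6\log K .$$
Now $\1_{\{U<1\}}\ge e^{-KU}-e^{1-K}e^{-U}$. Lemma \ref{L:sieve} therefore gives the lower bound $(cK^{-6}-Ce^{1-K})e^{-I_n(a,b)}$. Take $K$ large. \qed

\noindent{\bf Proof of Proposition \ref{P:ballot}.} Condition on $\sG$ and take $t=1$. Let $\xi_i=\Delta_i$ for $i\le\sqrt n$, and $\xi_i=(-1)^i\varsigma/\sqrt n+c_n$ for the other $i\le n$, where $c_n=o(n^{-1/2})$ makes the total $b-a$. Then $\sum\xi_i^2\delta_{\xi_i}$ converges weakly to $\varsigma^2\delta_0+\sum\Delta_i^2\delta_{\Delta_i}$. By \cite[Theorem 2.2]{Ka}, this implies that $S_{\lfloor ns\rfloor}$ converges in law to \eqref{e:Ka} in the Skorokhod space.

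Since $\E S_k^2=O(k/n)$, Fatou's lemma and its reverse give
$$\limsup_nI_n(a,b)\le I\le\liminf_nI_n(a/2,b/2).$$
The probability to be estimated lies between $\limsup_n\P(\min S_k>-a/2)$ and $\liminf_n\P(\min S_k>-3a/2)$. Apply Lemma \ref{L:disc}. By its first assertion, multiplying the arguments of $I_n$ by bounded factors changes $I_n$ by $O(1)$. \qed

\section{Comparison of bridges with free processes}

By symmetry we assume $a:=x_d\le b:=y_d$, so that $h=b-a$. The kernels are continuous, so it suffices to treat almost every $y$. Let $Q$ be the law of $X$ on $[0,t]$, started at $0$ and conditioned on $X_t=z$, and let $Z=X^d$. Proposition \ref{P:ballot} gives
\begin{equation}\label{e:ratio}
p_\bH(t,x,y)/p(t,z)\asymp\E^Qe^{-I}.
\end{equation}
We often condition further on quantities that are unaffected by rearranging increments. This preserves exchangeability. It does not change $q$ or $I$, which are explicit functions of the data in \eqref{e:Ka}.

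Call a process on $[0,t]$ {\it elementary} if it has the form $Y^0_s+\sum_i(\xi_i\1_{\{U_i\le s\}}-c_is)$. Here $Y^0$ is a L\'evy process, the $U_i$ are uniform on $[0,t]$, the $c_i$ are constants, and $Y^0$ and all the $\xi_i$, $U_i$ are independent.

\begin{lemma}\label{L:tr}
Let $Z$ be as in Proposition \ref{P:ballot}. Suppose $Z=Z'+Z''$, where $Z''$ is a step process with a random number $k$ of jumps. Let $Y$ be elementary, $L\ge1$, and $E$ an event with $Q(E\mid\sG)\ge1/2$. Suppose that
$$\E^Q[F(Z');E]\le e^L\|F(Y)\|_2$$
for every functional $F\ge0$ of the path on $[0,t/2]$. Then for $p\ge1$,
$$D:=\int_0^{t/(2L)}\big(q(s)-\P(Y_s\notin(-a,b))\big)\frac{ds}s
\quad\hbox{satisfies}\quad\|e^{|D|}\|_p\le C_p\|1+k/L\|_{2p}.$$
\end{lemma}

\pf For $s\le t/2$ let $l=\lfloor t/(2s)\rfloor$. Divide $[0,t]$ into $2l$ equal cells, and take the initial interval of length $s$ in each of the first $l$ cells. Let $\hat q(s)$ be the fraction of these intervals over which the increment lies outside $(-a,b)$.

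Inequality \eqref{e:BL} holds for functionals of the increments of $Y$ in distinct cells. For $Y^0$ this is independence. For one term of the sum it is \eqref{e:BL} for singletons, since the cell containing $U_i$ is uniform. The general case follows by integrating out one term at a time. So by \eqref{e:Ho}, for the process $Y$,
$$\E e^{\gamma(\hat q(s)-\E\hat q(s))}\le e^{\gamma^2s/t}.$$
Put $T=t/(2L)$. Jensen's inequality for the probability measure $ds/(2\sqrt{sT})$ on $(0,T)$ gives
\begin{equation}\label{e:sub}
\E\exp\Big(\gamma\int_0^T(\hat q(s)-\E\hat q(s))\frac{ds}s\Big)\le e^{2\gamma^2/L}.
\end{equation}

Define $\hat D$ and $\hat D'$ like $D$, with $q$ replaced by the fractions $\hat q$ for $Z$ and $Z'$. On $[0,1/2]$, the law of $B^0$ has density at most $\sqrt2$ with respect to Wiener measure. Replacing $B^0$ by Brownian motion makes \eqref{e:Ka} elementary. So, given $\sG$, the fraction $\hat q(s)$ for $Z$ has mean $q(s)$ and variance at most $Cs/t$. Hence $E\cap\{|\hat D-D|\le C\}$ has conditional probability at least $1/4$, and
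$$e^{p|D|}\le C_p\E^Q[e^{p|\hat D|};E\mid\sG].$$
The fractions for $Z$ and $Z'$ differ by at most $1\wedge(4ks/t)$, so $e^{|\hat D|}\le C(1+k/L)e^{|\hat D'|}$. Finally,$$\E^Q[e^{2p|\hat D'|};E]\le\E^Q[e^{2pL|\hat D'|};E]^{1/L}\le C_p$$
by the hypothesis and \eqref{e:sub}. Apply the Cauchy--Schwarz inequality. \qed

Let $Y$ be elementary, with $Y^0$ and the $\xi_i$ symmetric and $c_i=0$. Let $\varsigma^2$ be the variance of its Gaussian part at time $t$, and put
$$\sN_Y(u)=\varsigma^2/u^2+\E\sum_{s\le t}\big(1\wedge(\Delta Y_s/u)^2\big).$$
Truncation and Chebyshev's inequality give $\P(|Y_s|\ge u)\le Cs\sN_Y(u)/t$. Esseen's concentration inequality \cite{E} gives $\P(|Y_s|<u)\le C(s\sN_Y(u)/t)^{-1/2}$. By symmetry, for $T\le t$,
\begin{equation}\label{e:sym}
\exp\Big(-\int_0^T\P(Y_s\notin(-a,b))\frac{ds}s\Big)\asymp\prod_{u=a,b}\Big(1\wedge\frac t{T\sN_Y(u)}\Big)^{1/2}.
\end{equation}
For $Y=X^d$ we have $\sN_Y\asymp t/\Phi$ by \cite[Lemmas 2.3 and 2.9]{CK}, both under \eqref{e:J} and in Theorem \ref{T:log}. The right side is then comparable to $\Pi(T)$.

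\medskip\noindent{\bf Proof of Theorem \ref{T:log}.} Let $E=\{|X_{t/2}|\le|z-X_{t/2}|\}$. Exchanging the two halves of the path shows that $Q(E\mid\sG)\ge1/2$. On $E$, the density $p(t/2,z-X_{t/2})/p(t,z)$ of the first half is at most $e^L$. Lemma \ref{L:tr} and \eqref{e:sym} give
$$\exp\Big(-\int_0^{t/(2L)}q(s)\frac{ds}s\Big)\simeq\Pi(t/L).$$
The rest of $I$ lies in $[0,\log(2L)]$. Now use \eqref{e:ratio}. \qed

Since $\Pi(t/L)\le L\Pi(t)$, this proof also shows that for every event $\Omega$,
\begin{equation}\label{e:bad}
\E^Q[e^{-I};\Omega]\le C\,Q(\Omega)^{1/2}L\,\Pi(t).
\end{equation}

\begin{lemma}\label{L:V}
Let $Y$ be as in \eqref{e:sym}, with $Y^0$ Gaussian. Let $Y^\mu$ be obtained by tilting its law by $e^{\mu Y_t}$, where $\mu\ge0$ and $\E Y^\mu_t=h$. Put $\sH=\mu^2\varsigma^2+\sum_i(1\wedge\log\E e^{\mu\xi_i})$. Then
$$\exp\Big(-\int_0^t\P(Y^\mu_s\notin(-a,b))\frac{ds}s\Big)\asymp\prod_{u=a,b}\Big(1\wedge\frac{1+\sH}{1+\sN_Y(u)}\Big)^{1/2}.$$
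\end{lemma}

\pf Take $t=1$ and put $M_i=\E e^{\mu\xi_i}\ge1$. The Hellinger affinity of the tilted and untilted laws of $\xi_i$ is at least $M_i^{-1/2}$. So the laws of $Y_s$ and $Y_s^\mu$ are within $C\sqrt{s\sH}$ in total variation. By \eqref{e:sym}, the range $s\le1/(1+\sH)$ gives the stated product.

The rest of the integral is bounded. This is clear if $\sH\le1$. Otherwise
$$\E e^{-\mu Y^\mu_s}=e^{-s\mu^2\varsigma^2/2}\prod_i(1-s+s/M_i)\le e^{-cs\sH},$$
and $\mu h\ge\sH\ge1$ by convexity of $\log M_i$ in $\mu$. Hence $\P(Y_s^\mu\le0)\le e^{-cs\sH}$, and $\P(Y^\mu_s\ge b)\le(sh+\E(Y^\mu_s)^-)/h\le s+e^{-cs\sH}$. \qed

\begin{lemma}\label{L:G}
{\rm(a)} Let $B$ be standard Brownian motion, $0<\eps\le t$, $0\le\mu t\le b$ and $T=t\wedge\mu^{-2}$. Then
$$\exp\Big(-\int_\eps^t\P(B_s+\mu s\notin(-a,b))\frac{ds}s\Big)\asymp\prod_{u=a,b}\Big(1\wedge\frac{u+\sqrt\eps}{\sqrt T}\Big).$$
If $\mu t=h$, this is comparable to $1\wedge\big((a+\sqrt\eps)(b+\sqrt\eps)/t\big)$.

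{\rm(b)} In \eqref{e:Ka} put $v=\varsigma^2+\sum\Delta_i^2$. For $N\ge1$ and $\delta\in(0,1]$, put $\chi=N^{\delta/2}v^{-1-\delta/2}\sum|\Delta_i|^{2+\delta}$. Then $\exp(-\int_{t/N}^tq(s)ds/s)$ is within a factor $C_\delta(1+\chi)^{2/\delta}$ of
$$\Gamma_N(v):=1\wedge\big((av^{-1/2}+N^{-1/2})(bv^{-1/2}+N^{-1/2})\big).$$
\end{lemma}

\pf (a) For $s\le T$, removing the drift changes the probability by at most $\mu\sqrt s$. Also $\P(B_s\ge u)=\frac12\1_{\{s>u^2\}}+O(\frac{\sqrt s}u\wedge\frac u{\sqrt s})$. For $T<s\le t/2$ the probability is at most $2e^{-\mu^2s/2}$. Integrating gives the first claim. The second is immediate if $b+\sqrt\eps\le2\sqrt t$ or $a+\sqrt\eps\ge\sqrt t$. Otherwise it follows from $\sqrt T\asymp t/(b+\sqrt\eps)$.

(b) For $s\le1/2$, the Berry--Esseen inequality with $2+\delta$ moments, applied to \eqref{e:Ka}, gives
$$|q(st)-\P(\sqrt vB_s+hs\notin(-a,b))|\le Cs+\big(1\wedge C\chi(Ns)^{-\delta/2}\big).$$
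Integrate and use (a). \qed

From now on \eqref{e:J} holds with $\beta>0$, so that $\Phi(u)\asymp u^2$ for $u\ge1$. We shall split $J=J'+J_1$, with $J_1$ symmetric and integrable. Correspondingly $X=X'+W$, where $W$ is compound Poisson with $k$ jumps in $[0,t]$. We keep the letter $Q$ for the conditional law of the pair.

Let $p'$ be the density of $X'$, let $\kappa(\theta)=\log\E e^{\theta\cdot X_1}$, and define $\kappa'$ likewise. The exponent of $X'$ will always be at least $c(|\xi|^2\wedge|\xi|^{\beta_1})$. Fourier inversion and the semigroup property then give, for $\gamma\ge0$,
\begin{equation}\label{e:tail}
p'(t,u)\le C(1\wedge t)^{-d/\beta_1}e^{-\gamma|u|/2}\,\E e^{\gamma|X'_{t/2}|},\qquad
\E e^{\gamma|X'_t|}\le2d\max_{|\theta|=\gamma\sqrt d}e^{t\kappa'(\theta)}.
\end{equation}
Let $\P^\theta$ be the law of $X$ tilted by $e^{\theta\cdot X_t-t\kappa(\theta)}$. On $[0,s]$, its Hellinger affinity with $\P$ is at least $e^{-s\kappa(\theta)/2}$. Therefore, on $[0,s]$,
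\begin{equation}\label{e:TV}
\|\P^\theta-\P\|_{TV}\le\sqrt{s\kappa(\theta)}.
\end{equation}
The same holds for $X'$.

\begin{lemma}\label{L:tilt}
Suppose that $\frac12J\1_{\{|w|\le1\}}\le J'\le J$, that $\theta_0\le K$, and that $\int_{|w|>1}|w|^3e^{\theta_0|w|}J'(w)dw\le K$. Then $\nabla^2\kappa'\asymp{\rm Id}$ on $\{|\theta|\le\theta_0\}$. Every $u$ with $|u|\le c_0\theta_0t$ has the form $u=t\nabla\kappa'(\theta)$ with $|\theta|\le\theta_0$, where $c_0$ depends only on $X$. For every $u$ of that form and $t\ge t_0$, the following hold, with $t_0$ and the constants depending only on $X$ and $K$.

{\rm(a)} $p'(t,u')\asymp t^{-d/2}e^{t\kappa'(\theta)-\theta\cdot u'}$ for $|u'-u|\le1$.

{\rm(b)} For every $\mu\in[0,K\wedge(b/t)]$, the quantity $\E^Q[e^{-I}\mid X'_t=u,k]$ is within a factor $C(1+k)(1+|u_d-\mu t|/\sqrt t)^2$ of $\Pi(t\wedge\mu^{-2})$.
\end{lemma}

\pf We have $\nabla^2\kappa'(\theta)=2A+\int ww^T\cosh(\theta\cdot w)J'(w)dw\ge2c_0{\rm Id}$, and the upper bound is clear. Minimizing $t\kappa'(\theta)-\theta\cdot u$ over the ball gives the representation of $u$.

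Tilting does not decrease the real part of the exponent of $X'$, and the tilted L\'evy measures have bounded third moments. So Fourier inversion gives a local central limit theorem that is uniform in $\theta$ and $J'$. This proves (a). It also shows that the first half of the bridge of $X'$ to $u$ has bounded density with respect to the tilted law.

Apply Lemma \ref{L:tr} with bounded $L$. Use \eqref{e:TV} and \eqref{e:sym} for $s\le1$, and the Berry--Esseen inequality for $s\ge1$. The quantity in (b) is then within a factor $C(1+k)$ of
\begin{equation}\label{e:drift}
\Pi(1)\exp\Big(-\int_1^t\P(\varsigma_\theta B_s+u_ds/t\notin(-a,b))\frac{ds}s\Big),\qquad\varsigma_\theta\asymp1 .
\end{equation}
Replacing the drift by $\mu$ changes the probability by at most $1\wedge C|u_d/t-\mu|\sqrt s$. Lemma \ref{L:G}(a) completes the proof. \qed

\section{Subexponential damping}

\begin{prop}\label{P:sub}
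Theorem \ref{T:main} holds for $0<\beta<1$ when $t+R$ is sufficiently large.
\end{prop}

\pf Put
$$\rho=R\vee t^{1/(2-\beta)},\qquad\eta=\rho^{\beta-1},\qquad M=\eta\sqrt t,\qquad\mu=h\rho^{\beta-2}.$$
Then $\mu\le\eta$, $t\eta\le\rho$, and $\sK\asymp\Pi(t\wedge\mu^{-2})$. The last quantity lies between $\Pi(t)$ and $(1+M^2)\Pi(t)$.

\step{Step 1. The splitting.} Let $r=\delta\rho$, where $\delta$ is a small constant chosen below, and take $\rho$ large after $\delta$. Put $\varphi(w)=|w|^\beta$ for $|w|\ge r$, and $\varphi(w)=r^\beta+\frac\beta2r^{\beta-2}(|w|^2-r^2)$ otherwise. By concavity, $\varphi(w)\ge|w|^\beta$. Set
$$j_r(w)=e^{-\varphi(w)}\big/\big((r\vee|w|)^d\phi(r\vee|w|)\big).$$
Take $J_1=J$ on $\{|w|\ge r\}$, and $J_1=cj_r\le J/2$ elsewhere. For $|w_1|\le|w_2|$ we have
$$\varphi(w_1+w_2)\le\varphi(w_1)+\varphi(w_2)-(1-\beta)(r\vee|w_1|)^\beta .$$
Indeed, if $|w_1|\le r$ this follows from $|\nabla\varphi|\le\beta r^{\beta-1}$. Otherwise it follows from $(|w_1|+|w_2|)^\beta\le|w_2|^\beta+\beta|w_1|^\beta$.

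Since $t\le\rho^2$, for large $\rho$ we get $t\int J_1\le1$ and $tJ_1*J_1\le J_1$. Hence the density of $W_t$ on $\{k=n\}$ is at most $Ctj_r/n!$ for $n\ge1$, and at least $ctj_r$ for $n=1$.

Lemma \ref{L:tilt} applies to $X'$ with $\theta_0=r^{\beta-1}/2$. Also $\E e^{\gamma|X'_t|}\le Ce^{c_1\gamma^2t}$ for $\gamma\sqrt d\le\theta_0$, where $c_1$ does not depend on $\delta$. Fix $K\ge3+50c_1$. Then choose $\delta$ so that
$$10\sqrt d\,\eta\le\theta_0,\qquad2K\eta\le c_0\theta_0,\qquad1/(4\sqrt d\,\delta)\ge2+d/\beta_1 .$$

\step{Step 2. A first bound under $Q_1:=Q(\cdot\mid k\ge1)$.} For all $u$ we have $j_r(z-u)\le Cj_r(z)e^{M^2+\eta|u|}$. When $R=\rho$ this follows from $R^\beta-|z-u|^\beta\le\eta|u|$. When $R<\rho$ it follows from $\varphi(z)\le\rho^\beta=M^2$. For $|u|\le C\sqrt t$, the bound on $\nabla\varphi$ gives $j_r(z-u)\ge cj_r(z)e^{-M^2}$. Consequently
\begin{equation}\label{e:low4}
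p(t,z)\ge p(t,z)Q(k\ge1)\ge ctj_r(z)e^{-M^2}.
\end{equation}
Under $Q_1$, the path $X'$ thus has density at most $Ce^{2M^2+\eta|X'_t|}$ with respect to its free law. Moreover $Q_1(k=n\mid X')\le C/n!$. It follows that $Q_1(|X'_t|>Kt\eta)\le Ce^{-M^2}$. Lemma \ref{L:tr}, with $L=C(1+M^2)$, and \eqref{e:sym} give
$$c(1+M^2)^{-1}\Pi(t)\le\E^{Q_1}e^{-I}\le\|e^{-I}\|_{L^2(Q_1)}\le C(1+M^2)\Pi(t).$$
This proves $\E^{Q_1}e^{-I}\asymp\sK$ for bounded $M$. For large $M$, we have $t\ge M^2\ge t_0$. The same bounds then allow us to restrict $u=X'_t$ to the cylinder $\{|\wt u|\vee|u_d|\le Kt\eta\}$.

\step{Step 3. The drift.} Let $\kappa^*$ be the Legendre transform of $\kappa'$. By Lemma \ref{L:tilt}(a), the density of $u$ on the cylinder is comparable to a multiple of $e^{-U}$, where
$$U(u)=t\kappa^*(u/t)+\varphi(z-u).$$
Reflection symmetry gives $\partial_d\kappa^*=0$ on $\{u_d=0\}$. Also $\nabla^2\kappa^*\asymp{\rm Id}$ and $r\vee|z-u|\asymp\rho$. So there are functions $\alpha_1,\alpha_2\asymp1$ such that
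$$\partial_dU=\alpha_1u_d/t-\alpha_2\rho^{\beta-2}(h-u_d).$$
Since $t\rho^{\beta-2}\le1$, there are constants $0\le m_-\le\mu t\le m_+\le h$ with $m_\pm\asymp\mu t$ such that
$$\partial_dU\ge c(u_d-m_+)/t\ \hbox{ for }u_d>m_+,\qquad\partial_dU\le-c(m_--u_d)/t\ \hbox{ for }u_d<m_- .$$
Comparison with a half-Gaussian density on each vertical line gives ${\rm dist}(u_d,[m_-,m_+])\preceq\sqrt t$. Apply Lemma \ref{L:tilt}(b), taking for its drift $1/t$ times the point of $[m_-,m_+]$ nearest to $u_d$. We obtain $\E^{Q_1}e^{-I}\asymp\sK$.

\step{Step 4. The event $k=0$.} If $R\le Kt\eta$, then $t\asymp\rho^{2-\beta}$. Lemma \ref{L:tilt}(b), with $u=z$ and drift $h/t\asymp\mu$, gives $\E^Q[e^{-I}\mid k=0]\asymp\sK$.

If $R>Kt\eta$, then $R=\rho$ and $M^2\le R^\beta/K$. Use \eqref{e:tail} with $\gamma=10\eta+\log^+(1/t)/(2\sqrt d\,r)$. For $t\ge1$ the exponential moment is at most $Ce^{R^\beta}$. For $t<1$ it is bounded, since $t\kappa'\le C\gamma^2\sqrt t$. Thus $p'(t,z)\le C(1\wedge t)^2e^{-4R^\beta}$.

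By \eqref{e:low4}, $p(t,z)\ge cte^{-3R^\beta}$. So $Q(k=0)\le C(1\wedge t)e^{-R^\beta}$, and $L\le C(R^\beta+\log^+(1/t))$ in \eqref{e:bad}. This event therefore contributes at most $C\Pi(t)\le C\sK$. \qed

\section{Exponential damping}

Here $\beta=1$. Put $g(r)=(1\vee r)^{-d}/\phi(1\vee r)$ and $n(r)=r^{(d-1)/2}g(r)$. For a unit vector $\omega$ and $f\ge0$, polar coordinates give
\begin{equation}\label{e:pol}
\int_{|w|>1}f(|w|)e^{\omega\cdot w}J(w)dw\asymp\int_1^\infty f(r)n(r)dr .
\end{equation}
By \eqref{e:phi}, $\int_r^\infty n\le Crn(r)$ for $r\ge1$. Hence $\kappa$ is bounded on the closed unit ball, and for $u\ge1$
\begin{equation}\label{e:N}
\sN(u)\asymp\frac{t+R}{u^2}\wedge\Big(t\int_1^\infty\Big(1\wedge\frac r{u^2}\Big)n(r)dr\Big)\le Ct .
\end{equation}
In particular $\sK\ge c\,\Pi(1\wedge t)/(1+t)$, and $\sK\asymp\Pi(t)$ for bounded $t$.

\begin{prop}\label{P:exp}
Let $c_*>0$. Theorem \ref{T:main} holds for $\beta=1$ when $R\ge c_*t$ and $R$ is sufficiently large.
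\end{prop}

\pf Put $\omega=z/R$, and let $(w_i)$ be the jumps of $X$ in $[0,t]$.

\step{Step 1. Removing the largest jump.} Paths with a single large jump give $p(t,z)\ge cte^{-Ct}j(R)$. Let $W$ collect the jumps longer than $r_0\le1$. Given $C'$, use \eqref{e:tail} with $\gamma$ equal to a large constant plus $\log^+(1/t)/(2\sqrt d)$. This gives $K$, independent of $r_0$, such that for large $R$
$$p'(t,u)\le(1\wedge t)^2e^{-C'R}\qquad\hbox{when }|u|\ge Kt\vee(R/2).$$
Also $\P(k=0)=\exp(-t\int J_1)$, and $\int J_1\to\infty$ as $r_0\to0$. So we can fix $K$ and $r_0$ such that
$$\Omega_1=\{k\ge1,\ |X'_t|\le Kt\vee(R/2)\}$$
satisfies $Q(\Omega_1^c)\le(1\wedge t)e^{-R}$. By \eqref{e:bad} we may discard $\Omega_1^c$.

On $\Omega_1$, let $X^\circ$ be $X$ with its largest jump $w$ removed. Either $|w|\ge R/(2k)$ or $R\le2Kt$. In both cases $J(w)\le C(k+t)^{d+2}g(R)e^{-\theta\cdot w}$ for all $|\theta|\le1$. Mecke's formula and the Cauchy--Schwarz inequality give, for $F\ge0$,
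\begin{equation}\label{e:rem}
\E^Q[F(X^\circ);\Omega_1]\le C(1+t)^{d+2}\,\frac{tg(R)e^{t\kappa(\theta)-\theta\cdot z}}{p(t,z)}\,\|F\|_{L^2(\P^\theta)}.
\end{equation}
For $\theta=\omega$ the prefactor is at most $e^{C(1+t)}$. Lemma \ref{L:tr}, \eqref{e:TV} and \eqref{e:sym} show that, on $\Omega_1$,
\begin{equation}\label{e:small}
\exp\Big(-\int_0^{1\wedge t}q(s)\frac{ds}s\Big)\simeq\Pi(1\wedge t).
\end{equation}
This settles bounded $t$, so let $t$ be large. Since $\Pi(1)\le Ct\sK$, \eqref{e:small} lets us discard any fixed number of events of probability at most $Ce^{-ct}$.

By \eqref{e:rem} with $\theta=\omega$ and Chernoff bounds, we may therefore assume the following.
\begin{itemize}
\item A prescribed sum $\sum f(w_i)$, with $0\le f\le1$ and $\P^\omega$-mean $m$, is at most $C(m+t)$. It is at least $m/2$ if $m\ge Ct$. In particular $\sum(1\wedge|w_i|^2)\le Ct$.
\item Let $\sC=\{w:|w|>1,\ w\cdot\omega\ge\frac34|w|\}$. The jumps of $X^\circ$ that are longer than $1$ and lie outside $\sC$ have total length at most $Ct$.
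\end{itemize}
We may also assume that $\Sigma:=\sum_{|w_i|>1}|w_i|\le CR$, because $\E e^{\Sigma/2}\le e^{Ct}$, $p'(t,\cdot)\le C$ and $p(t,z)\ge e^{-CR}$.

\step{Step 2. The case $h\ge\eps R$, for any fixed $\eps>0$.} Here $\sK\asymp\Pi(1)$, so it suffices to bound $\int_1^tq(s)ds/s$.

Given $\eta>0$, use a new splitting $J_1=J\1_{\{|w|>M\}}+c_M\1_{\{|w|\le M\}}$. By \eqref{e:pol}, we can take $M$ large and $c_M>0$ small so that $\int e^{\theta\cdot w}J_1\le\eta$ for all $|\theta|\le1$. Let $\theta$ maximize $\theta\cdot z-t\kappa'(\theta)$ on the closed unit ball. Then
$$z=t\nabla\kappa'(\theta)+\varrho\theta,\qquad0\le\varrho\le R,\qquad\varrho=0\hbox{ if }|\theta|<1 .$$
Let $W$ make one jump, within distance $1$ of $\varrho\theta$. Lemma \ref{L:tilt}(a) gives
$$p(t,z)\ge c_\eta t^{1-d/2}g(R)e^{t\kappa(\theta)-\theta\cdot z-2\eta t}.$$
So for this $\theta$ and large $t$, the prefactor in \eqref{e:rem} is at most $e^{3\eta t}$.

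We claim that $\theta_d\ge c$, with $c$ independent of $\eta$. Reflection symmetry gives $\theta_d>0$, and $R\ge c_*t$ gives $|\theta|\ge c$. Put $\hat\theta=\theta/|\theta|$. Given a small $\delta$, choose $M_1$, independent of $\eta$, with this property: the jumps longer than $M_1$ that make an angle greater than $\delta$ with $\hat\theta$ contribute at most $\delta$ in norm to $\nabla\kappa'(\theta)$. The Gaussian part and the jumps shorter than $M_1$ contribute at most $C(M_1)\theta_d$ vertically, and a non-negative amount in the direction $\hat\theta$. The rest of $z/t$ lies within angle $\delta$ of $\hat\theta$. Hence
$$\eps R/t\le C(M_1)\theta_d+\delta+2(\hat\theta_d+\delta)(R/t+\delta).$$
Taking $\delta$ small proves the claim.

Under $\P^\theta$, the downward jumps now have uniformly exponential tails. By reflection symmetry, the vertical jumps of size at most $M_2$ produce a mean velocity at least $c$, for every $M_2\ge1$. Fix $M_2$ large, and let $Z^\flat$ be the last coordinate of $X^\circ$ with its upward jumps larger than $M_2$ deleted. Chernoff bounds under $\P^\theta$, and \eqref{e:rem} with $\eta$ small, allow us to assume that
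$$Z^\flat_t\ge ct,\qquad\sum(\Delta^2\wedge|\Delta|)\le Ct,$$
where $\Delta$ runs over the jumps of $Z^\flat$.

For $s\ge M_2$, deleting the jumps with $|\Delta|>s$ only increases $Z^\flat$. So Chebyshev's inequality in \eqref{e:Ka} gives
$$Q(Z_s\le0\mid\sG)\le\frac st\big(1+\#\{|\Delta|>s\}\big)+\frac C{st}\Big(t+\sum\Delta^2\1_{\{|\Delta|\le s\}}\Big).$$
Since $b\ge\eps R$ and $\Sigma\le CR$, Markov's inequality gives $Q(Z_s\ge b\mid\sG)\le C(s/t+\sqrt s/R)$. Both bounds have bounded integrals against $ds/s$ over $[M_2,t]$. This completes the case $h\ge\eps R$.

\step{Step 3. The case $h<\eps R$, with $\eps\le1/10$ small.} Now $d\ge2$. Let $\sF$ be generated by $\wt X_t$ and the unordered horizontal jumps $\wt w_i$, and put $r_i=|\wt w_i|$. Given $\sF$, the free vertical coordinate is a symmetric elementary process $Y$. Its jump $\xi_i$ has density proportional to $J(\wt w_i,\cdot)$, and we write $\sigma_i^2$ for its variance. The law of $Z$ under $Q(\cdot\mid\sF)$ is that of $Y$ conditioned on $Y_t=h$.

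We record some properties of the $\xi_i$ after tilting by $\mu'\in[0,1/2]$. For $r_i\le1$, the mass and second moment are comparable to their parts over $[-1,1]$. So the tilted variance is comparable to $\sigma_i^2$, which is bounded. For $r_i$ larger than a fixed $r_*>0$, the concave function $\mu'v-\sqrt{r_i^2+v^2}$ has its maximum in $[0,r_i]$, and curvature comparable to $1/r_i$ on $[-2r_i,2r_i]$. So the tilted variance is comparable to $1+r_i$. The standardized tilted density is then at most $Ce^{-c|v|}$, and is bounded below on each compact set.

By Step 1, for small $r_*$ we may assume that at least $t$ indices have $r_i>r_*$, and that $\sum_{r_i\le1}\sigma_i^2\le Ct$. By \eqref{e:rem}, we may also assume that the horizontal displacement, without the jumps having $r_i>1$, is at most $Ct$. Since $|\wt z|\ge R/2$, $R\ge c_*t$ and $\Sigma\le CR$, this gives
$${\rm Var}\,Y_t\asymp V:=\sum_{r_i>r_*}\sigma_i^2\asymp R,$$
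with constants independent of $\eps$. So for small $\eps$ there is a tilt $\mu'\le1/2$ with $\E Y^{\mu'}_t=h$, and $\mu'\asymp h/R\asymp\mu$.

The density of $Y_t^{\mu'}$ at $h$ is at least $cV^{-1/2}$. By Chebyshev's inequality, it suffices to prove such a bound for the tilted density of $\sum_{r_i>r_*}\xi_i$ within $C\sqrt V$ of its mean. If some $\sigma_i^2\ge\delta V$, use the density of that term and Chebyshev's inequality for the others. If all $\sigma_i^2<\delta V$ with $\delta$ small, the local central limit theorem applies. Indeed, the Lyapunov ratio is $O(\sqrt\delta)$. The characteristic functions satisfy $|\hat f_i(\zeta)|\le e^{-c(1\wedge\sigma_i^2\zeta^2)}$ and $\int|\hat f_i|^2\le C/\sigma_i$. So H\"older's inequality with exponents $V/\sigma_i^2$ controls the tail of the inversion integral.

For an upper bound we use the inequality $\|f_1*\dots*f_l\|_\infty^{-2}\ge\frac12\sum\|f_i\|_\infty^{-2}$ for probability densities \cite{BC}. Let $E$ be the event that the jumps in $[t/2,t]$ carry at least half of $V$. On $E$, the first half of the bridge has bounded density with respect to $Y^{\mu'}$. Lemmas \ref{L:tr} and \ref{L:V}, applied under $Q(\cdot\mid\sF)$, give
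\begin{equation}\label{e:flat}
e^{-I}\simeq\prod_{u=a,b}\Big(1\wedge\frac{1+\sH}{1+\sN_Y(u)}\Big)^{1/2}.
\end{equation}

For $u\in\{a,b\}$ below a small constant $u_0$, Step 1 lets us assume $\sN_Y(u)\asymp t/\Phi(u)=\sN(u)$. For $u\ge u_0$ put
$$\sM(u)=\sum_{|w_i|>1}\big(1\wedge(|w_i|/u^2)\big).$$
Jumps in $\sC$ have $r_i\asymp|w_i|$. The other jumps longer than $1$, apart from the largest, have total length at most $Ct$. The properties of the $\xi_i$ above therefore give
$$1+\sN_Y(u)\asymp1+t/u^2+\sM(u),\qquad1+\sH\asymp1+t\mu^2+\sM(1/\mu).$$
By \eqref{e:flat}, it remains to show that for each $u\ge2$
\begin{equation}\label{e:M}
1+t/u^2+\sM(u)\simeq1+\sN(u).
\end{equation}

\step{Step 4. Merging and splitting jumps.} These operations do not change $X_t$, so Mecke's formula can be used to compare their effects under $Q$.

Call the jump in $\sC$ that maximizes $w\cdot\omega$ the top jump $w_0$. Merge $p$ other jumps $w_1,\dots,w_p\in\sC$ into it. Their sum $v=w_0+\dots+w_p$ is the top jump of the new path, and $|w_0|\ge c_p|v|$. Hence
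$$J(w_0)\le C_pJ(v)\exp\big((w_1+\dots+w_p)\cdot v/|v|\big).$$
Apply Mecke's formula to $w_0,\dots,w_p$ and change variable from $w_0$ to $v$. Integrate out $w_1,\dots,w_p$ using \eqref{e:pol}, and apply the formula backwards to $v$. As the top jump is unique, we get
$$\E^Q\sum f(|w_1|)\cdots f(|w_p|)\le C_p\Big(t\int_1^\infty f(r)n(r)dr\Big)^p,$$
where the sum is over distinct non-top jumps in $\sC$. Take $f(r)=1\wedge(r/u^2)$. The remaining jumps contribute at most $2+Ct/u^2$ to $\sM(u)$. Also $\sM(u)\le\Sigma/u^2\le CR/u^2$. By \eqref{e:N}, this proves the upper bound in \eqref{e:M}.

The lower bound is trivial when $R/t$ is bounded. Otherwise Step 3 gives $cR\le\Sigma\le CR$. Put $m=tu^{-2}\int_1^{u^2}rn(r)dr$. For $1\le\gamma\le c_pR/u^2$ and $0\le l\le p$, put
$$E_l=\{\sM(u)\le\gamma+l,\ cR\le\Sigma\le CR+2l\}.$$
If $c_p$ is small, then on $E_l$ the jumps $v$ with $|v|\ge4u^2$ carry at least half of $\Sigma$. Split such a jump into $w$ and $v-w$, where $1<|w|\le u^2$, $w\cdot v>0$, and the component of $w$ orthogonal to $v$ has length at most $\sqrt{|w|}$. Then $0\le|w|+|v-w|-|v|\le2$. So the new path lies in $E_{l+1}$, and $J(w)J(v-w)\ge cJ(v)g(|w|)$. Mecke's formula gives
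$$cm\,Q(E_l)\le\E^Q\Big[\sum_{1<|w_i|\le u^2<|w_{i'}|}\frac{|w_i|}{u^2}\frac{|w_{i'}|}R;E_{l+1}\Big]\le C_p\gamma\,Q(E_{l+1}).$$
Thus $Q(E_0)\le C_p(\gamma/m)^p$ for every $p$. It follows that $m\wedge(R/u^2)\preceq1+\sM(u)$, which completes \eqref{e:M}. \qed

\section{Superexponential damping}

Let $\lambda,N,\sigma$ be as in Theorem \ref{T:main}(iii), so that $\sK=\Pi(t/N)\Gamma_N(N\sigma^2)\ge\Pi(t)/N$. The function $\Gamma_N(v)$ is non-increasing, $v\Gamma_N(v)$ is non-decreasing, and $\Gamma_N(h^2/N)=1$. Hence $\Gamma_N(N\sigma^2+h^2/N)\asymp\Gamma_N(N\sigma^2)$. By Lemma \ref{L:G}(b), it suffices to prove the following, outside an event that is negligible by \eqref{e:bad}:
\begin{gather}
\exp\Big(-\int_0^{t/N}q(s)\frac{ds}s\Big)\simeq\Pi(t/N),\label{e:g1}\\
N\sigma^2\preceq v\preceq N\sigma^2+h^2/N,\qquad\chi\preceq1.\label{e:g2}
\end{gather}
Only moments up to a fixed order are needed, and \eqref{e:g2} is needed only for large $N$.

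\begin{prop}\label{P:sup}
Let $1<\beta<\infty$. If $K$ is large, Theorem \ref{T:main} holds when $R\ge K(1\vee t)$.
\end{prop}

\pf Put $\ell=\lambda^{1/\beta}$. For large $K$ we have $t\le Ne^{-\lambda/2}$, $N\asymp1+R/\ell$ and $\log(N/t)\le\lambda+2$. Take $J_1=J\1_{\{|w|>1\}}+c\1_{\{|w|\le1\}}$ with $c$ small, so that $J_1(w)\asymp j(1\vee|w|)$. Let $w_1,\dots,w_k$ be the jumps of $W$, and put $V'=\sum_{s\le t}|\Delta X'_s|^2$. The jumps of $X'$ are bounded, so for small $c_1$
\begin{equation}\label{e:X'}
\E\exp\big(c_1\lambda(|X'_t|+V')\big)\le e^{CN}.
\end{equation}

\step{Step 1. A typical event.} Integrating over partial sums in unit balls along a segment gives $J_1^{*k}(\zeta)\ge\exp(-Ck(1+|\zeta|/k)^\beta)$. Taking $k=\lceil N\rceil$ and $|X'_t|\le C\sqrt t$, we get $p(t,z)\ge e^{-CN\lambda}$. So $L\le CN\lambda$ in \eqref{e:bad}.

Put ${\cal E}=\sum_{i\le k}(\lambda+|w_i|^\beta)$. Then $\E e^{{\cal E}/2}\le e^{CN}$. By \eqref{e:tail} and \eqref{e:X'}, $p'(t,u)\le\exp(CN\lambda-c_1\lambda|u|/2)$. Since $R/N\to\infty$ as $K\to\infty$, for large $C_1$ and $K$ the event
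$$\Omega_0=\{{\cal E}\le C_1N\lambda,\ |W_t|\ge R/2\}$$
has $Q(\Omega_0^c)\le2e^{-N\lambda}$. By \eqref{e:bad} we may work under $Q_0=Q(\cdot\mid\Omega_0)$. On $\Omega_0$, H\"older's inequality gives $k\asymp N$ and $R/2\le\sum|w_i|\le CN\ell$.

\step{Step 2. Proof of \eqref{e:g1}.} Suppose $(w_i)$ satisfies $\Omega_0$ and has sum $z-u$. For $|u'|\le C\sqrt t$, add $\zeta=(u-u')/k$ to each $w_i$. Then $|\zeta|\le C\ell$, and
$$J_1(w)\le CJ_1(w+\zeta)\exp\big(C|\zeta|(1+|w|+|\zeta|)^{\beta-1}\big).$$
By Jensen's inequality, $\sum(1+|w_i|+|\zeta|)^{\beta-1}\le Ck\ell^{\beta-1}$. So the density of $W_t$ on $\Omega_0$ at $z-u$ is at most $\exp(CN+C\ell^{\beta-1}|u|)$ times its unrestricted density at $z-u'$.

Integrate in $u'$ against $p'(t,u')$. We find that, under $Q_0$, the path $X'$ has density at most $\exp(CN+C\ell^{\beta-1}|X'_t|)$ with respect to its free law. Since $\ell^{\beta-1}=o(\lambda)$, \eqref{e:X'} bounds the $L^2$ norm of this density by $e^{CN}$. Lemma \ref{L:tr}, with $L=CN$, and \eqref{e:sym} give \eqref{e:g1}. The same bound, \eqref{e:X'} and Jensen's inequality give
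\begin{equation}\label{e:neg}
t+|X'_t|+V'\preceq N/\lambda .
\end{equation}

\step{Step 3. Resampling pairs.} Let $N$ be large, so that $k^{-1}\sum(1+|w_i|)\asymp\ell$ on $\Omega_0$. Put
$$m=\frac{w_1+w_2}2,\qquad f=\frac{w_1-w_2}2,\qquad\zeta=f\,(1+|m|)^{\beta/2-1}.$$
Under $Q$, given $k$, $m$, the other jumps and $X'$, the vector $f$ has density proportional to $J_1(m+f)J_1(m-f)$. We claim that $\zeta$ then has density at most $Ce^{-c|\zeta|}$. This is clear for $|m|\le2$. For $|m|\ge2$, convexity gives
$$|m+f|^\beta+|m-f|^\beta-2|m|^\beta\asymp|f|^2(|m|+|f|)^{\beta-2}.$$
This quantity is bounded for $|\zeta|\le c$, and is always at least $c|\zeta|^2/(1+|\zeta|)$. The polynomial factors in $J_1$ are comparable to their values at $m$ when $|f|\le|m|/2$. Otherwise $|m|\le C|\zeta|^2$, and they exceed those values by at most a power of $|\zeta|$. This proves the claim.

The ratios between $1+|w_1|$, $1+|w_2|$ and $1+|m|$ are at most $C(1+|\zeta|)^2$. The jumps are exchangeable and $Q_0\le2Q$. Averaging over the second jump therefore gives $1+|w_1|\simeq\ell$. Hence $1+|m|\simeq\ell$, and $|w_1-w_2|\preceq\ell^{1-\beta/2}=\sigma$. With $\bar w=W^d_t/k$, we obtain
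\begin{equation}\label{e:pair}
\sum_i|w_{i,d}-\bar w|^\gamma\preceq N\sigma^\gamma\qquad\hbox{for }2\le\gamma\le3 .
\end{equation}

Now form $l=\lfloor k/2\rfloor$ disjoint pairs, with variables $m_i,\zeta_i$. The inequality of arithmetic and geometric means gives
$$v\ge2l\prod_{i\le l}|\zeta_{i,d}|^{2/l}\prod_{i\le l}(1+|m_i|)^{(2-\beta)/l}.$$
Under $Q$, given the pair sums, the $\zeta_i$ are independent and $\E|\zeta_{i,d}|^{-1/2}\le C$. So the inverse of the first product is bounded in $L^p$ once $l\ge4p$. The inverse of the second is at most $l^{-1}\sum(1+|m_i|)^{\beta-2}\preceq\sigma^{-2}$. This proves the lower bound on $v$ in \eqref{e:g2}, to any fixed order of moments for large $N$.

Take $\delta=1/\beta$. Then $1/\lambda\le\sigma^\gamma$ for $1\le\gamma\le2+\delta$. Since $k\bar w=h-(X'_t)_d$, \eqref{e:neg} and \eqref{e:pair} give the upper bound on $v$. They also give
$$\sum|\Delta_i|^{2+\delta}\preceq N\sigma^{2+\delta}+k|\bar w|^{2+\delta}\preceq N^{-\delta/2}v^{1+\delta/2},$$
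because $v\ge k\bar w^2$. This completes \eqref{e:g2}. \qed

\begin{prop}\label{P:inf}
Let $\beta=\infty$. If $K$ is large, Theorem \ref{T:main} holds when $t\ge1$ and $R\ge Kt$.
\end{prop}

\pf Here $N\asymp R$ and $\lambda\le\log(e+R)$. Let $t\nabla\kappa(\theta)=z$, and write $\theta=\vartheta\omega$ with $|\omega|=1$. Then $\vartheta$ is large.

The measure $e^{\theta\cdot w}J(w)\1_{\{|w|>1/4\}}dw$ has mass $m\asymp e^\vartheta\vartheta^{-(d+1)/2}$. Under its normalization, $\vartheta(1-w\cdot\omega)\preceq1$, and so $|w-\omega|\preceq\vartheta^{-1/2}$. If $|\omega_d|\le1/2$, the density of $w_d$ is at most $C\sqrt\vartheta$. So the second moment of $w_d$ is comparable to $\omega_d^2+1/\vartheta$, and its third absolute moment is at most $C(\omega_d^2+1/\vartheta)^{3/2}$. The smaller jumps and the Gaussian part contribute $O(e^{\vartheta/2})$ to $\kappa$ and to these unnormalized moments. Consequently
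$$tm\asymp R,\qquad\vartheta\asymp\lambda,\qquad t\kappa(\theta)\le CR,\qquad h=tm(\omega_d+O(\sigma)).$$
With $v_0=R\sigma^2+h^2/R$, we get $\E^\theta v\asymp v_0$ and $\E^\theta\sum|\Delta_i|^3\le CR^{-1/2}v_0^{3/2}$.

Put $s=t/\sqrt R$. Chebyshev's inequality gives $\P^\theta(|X_{t-s}-z|\le C\sqrt R)\ge1/2$. Using of order $\sqrt R$ jumps shorter than $1/2$ gives $p(s,w)\ge e^{-C\sqrt R\lambda}$ for $|w|\le C\sqrt R$. By the semigroup property, the tilted density at $(t,z)$ is at least $e^{-C\sqrt R\lambda}$. At time $t/2$ the tilted density is bounded. Hence $Q\le e^{C\sqrt R\lambda}\,\P^\theta$ on each half of $[0,t]$.

Lemma \ref{L:tr} with $L=R$, together with \eqref{e:TV} and \eqref{e:sym}, now gives \eqref{e:g1}. The sums $\sum\Delta_i^2$ and $\sum|\Delta_i|^3$ have terms in $[0,1]$. Chernoff bounds on each half show that $v\asymp v_0$ and $\sum|\Delta_i|^3\le CR^{-1/2}v_0^{3/2}$, outside an event of $Q$-probability at most $\exp(-cR\lambda^{-3/2})$. Since $L\le CR\lambda$ in \eqref{e:bad}, this event is negligible. We obtain \eqref{e:g2} with $\delta=1$. \qed

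\section{Two-sided heat kernel estimates}

{\bf Proof of Theorem \ref{T:main}.} Suppose first that $\beta\ge1$, that $t$ is large and that $R\le Kt$. Here $K$ is arbitrary if $\beta>1$, and $K=c_0/2$ if $\beta=1$. Lemma \ref{L:tilt}(b), with $X'=X$ and drift $h/t$, and Lemma \ref{L:G}(a) give
$$\frac{p_\bH(t,x,y)}{p(t,z)}\asymp\Pi\Big(t\wedge\frac{t^2}{h^2}\Big)\asymp\Pi(1)\Big(1\wedge\frac{(x_d+1)(y_d+1)}t\Big)\asymp\sK .$$
Together with Propositions \ref{P:sub}, \ref{P:exp}, \ref{P:sup} and \ref{P:inf}, this covers $\beta>0$ and $t+R\ge T_0$, for some $T_0$.

In the remaining cases $\sK\asymp\Pi(t)$, so it suffices to bound $L$ in Theorem \ref{T:log}. For $1\le t\le T_0$ and $R\le T_0$, this follows from the continuity and positivity of $p$. That finishes the case $\beta=\infty$.

Let $\beta<\infty$, and put $\bar p(t,r)=\phi^{-1}(t)^{-d}\wedge\big(t/(r^d\phi(r))\big)$. Suppose $A=0$. By \cite[Theorem 1.2]{CKu} and \cite[Theorem 1.2]{CKK3}, we have $p(t,w)\le C\bar p(t,|w|)$ for $t\le T_0$ and all $w$, and the reverse inequality for $t,|w|\le T_0$. When $\beta=0$, both hold for all $t$ and $w$. Hence $L\le C$. If $A\ne0$, convolve with the Gaussian kernel. When $t+R\ge1$, this gives $p(t,z)\ge c\bar p(t,R)$ and $\sup_{|w|\ge R/2}p(t/2,w)\le C\bar p(t,R)$ in the same ranges. Again $L\le C$. \qed

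\begin{remark}\label{R:refl}\rm
Reflection symmetry cannot be dropped when $0<\beta<1$. Let $d=2$, let $J$ be radial, and let $A$ be positive definite with $a_{12}\ne0$. Take $x=(0,\sqrt t)$ and $y=(R,\sqrt t)$, where $R^{1-\beta}=\sqrt t/\log t$. Then $\sK\asymp1$, and $M=\log t$ in Section 4.

Reflection symmetry entered that section only through the computation of $\partial_dU$. Put $H=\nabla^2\kappa'(0)$, so that $H_{12}=2a_{12}$. On the cylinder used there, Taylor's formula gives
$$U(u)=R^\beta+\frac{u\cdot H^{-1}u}{2t}-\beta\eta u_1+o(1).$$
If $K$ is large, the Gaussian mean $\beta\eta t\,H(1,0)^T$ lies well inside the cylinder. So $|u_2|\ge c\sqrt t\log t$ with $Q$-probability tending to $1$. For such $u$, \eqref{e:drift} is at most $C/\log t$. Hence $p_\bH(t,x,y)/p(t,z)\to0$ as $t\to\infty$.
\end{remark}

\begin{remark}\label{R:rates}\rm
If unequal damping rates are allowed, the data in \cite{CK} do not determine the order of $p_\bH/p$. Take $d=2$, $A=0$, $\beta=1$ and $J=j$, first with $\phi(r)=r^{1/4}$ and then with $\phi(r)=r^{1/4}\vee r$. Both densities lie between multiples of $e^{-2|w|}|w|^{-9/4}$ and $e^{-|w|}|w|^{-9/4}$. Let $t\ge1$, $x_d=y_d=\sqrt t$ and $R=t^2$. By Theorem \ref{T:main}(ii), the ratio $p_\bH/p$ is comparable to $t^{-1/4}$ for the first process and to $1$ for the second.
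\end{remark}

\end{document}
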